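# Hölder continuity of Monge–Ampère potentials of big forms without Demailly's regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang proved that, for a big and possibly non-closed form on a compact Hermitian manifold, solutions of the complex Monge–Ampère equation with $L^p$ density are Hölder continuous outside the singular locus. We give a short proof with the same exponents. It uses suprema over coordinate balls and three classical facts about plurisubharmonic functions in $\mathbb C^n$. A separate final section raises the exponent to the optimal threshold.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$, with distance $d$. Let $\theta$ be a smooth real $(1,1)$-form, not necessarily closed, and write $\theta_u=\theta+dd^cu$.

We assume that $\theta$ is *big*: there is a $\theta$-psh function $\psi_0\le0$ with analytic singularities such that $\theta_{\psi_0}\ge\varepsilon_0\omega$ for some $\varepsilon_0>0$. Put
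$$\Omega=\{\psi_0>-\infty\},\qquad V_\theta=\sup\{u\in \mathrm{PSH}(X,\theta):u\le0\}.$$

**Theorem 1.** *Let $p>1$, $q=p/(p-1)$ and $0\le f\in L^p(X)$. Let $\varphi\in\mathrm{PSH}(X,\theta)$ satisfy*
$$V_\theta-C_0\le\varphi\le V_\theta,\qquad \theta_\varphi^n\le f\omega^n\ \text{ on }\Omega .$$
*Then for every $0<\alpha<\frac2{nq+1}$,*
$$\varphi(y)-\varphi(x)\le Ce^{-C\psi_0(x)}\,d(x,y)^\alpha\qquad(x,y\in\Omega),\tag{1}$$
*where $C$ depends only on $X,\omega,\theta,\psi_0,p,\alpha,C_0$ and an upper bound for $\|f\|_p$. In particular $\varphi\in C^\alpha_{\rm loc}(\Omega)$.*

This is the main theorem of Dang [Da, Theorem A], with the full range of exponents of [Da, Theorem 3.1]. The normalizing constant there is absorbed into $f$. Theorems B and C of [Da] are separate statements and are not treated here.

### Earlier work

For Kähler $\theta$, Hölder continuity is due to Kołodziej [K3]. Demailly, Dinew, Guedj, Hiep, Kołodziej and Zeriahi [DDG+] reached $\alpha<2/(nq+1)$ and treated big classes on Kähler manifolds. Positive non-closed $\theta$ were treated by Kołodziej–Nguyen [KN2, KN3] and Lu–Phung–Tô [LPT].

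Recently Hu and Zhou [HZ] obtained every $\alpha<2/(nq)$ for Kähler $\theta$ and $n\ge2$. They use the Kähler–Ricci flow, Yau's second-order estimate and the Dinew–Zhang stability theorem. They also report that McCleerey has announced the same estimate by a two-point maximum principle. That result covers neither big nor non-closed forms.

To my knowledge, the only proof of Theorem 1 is Dang's, which follows [DDG+]. It needs:

1. Demailly's regularization by the exponential map of the Chern connection, with the curvature estimate for its Hessian and for its Kiselman–Legendre transform [De, KN3];
2. an $L^1$ estimate for this regularization [DDG+], transferred to Hermitian metrics;
3. a global stability theorem, deduced from the domination principle and the subsolution lemma for big non-closed forms [BGL];
4. a theorem converting bounds on the regularization into a modulus of continuity [GKZ, Z].

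### What is new

Our proof (§§2–5) quotes none of these results. It quotes only the local facts (T1)–(T3) below, which belong to the classical theory already underlying items 1 and 3.

The new ingredient is Lemma 1. The supremum of $\varphi$ over coordinate balls of a fixed radius is almost $\theta$-psh, but the functions obtained in different charts do not patch. We let the radius vary, so that in effect
$$u(x)=\text{the supremum of $\varphi$ on the ball about $x$ of radius }\ \delta\, e^{A(\psi-b|z|^2-u)(x)},$$
where $\psi$ is strictly $\theta$-psh. For large $A$, the radius near the edge of one chart is much smaller than the radius near the centre of another. Patching then reduces to an inclusion of balls. There is no connection, no curvature computation and no loss of positivity. The rest is a comparison in one chart and the mean value inequality.

The method also gives a stronger result, which appears to be new when $\theta$ is not Kähler and $n\ge 2$.

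**Theorem 2.** *Estimate (1) holds for every $0<\alpha<\min\{1,\frac2{nq}\}$.*

An example of Pliś excludes exponents above $2/(nq)$, even for Kähler $\theta$; see [GKZ, DDG+, HZ]. Theorem 2 is proved in §6, which is not needed for Theorem 1.

Several ideas are borrowed. Using Kiselman's principle to globalize is due to Demailly. Patching by maxima goes back to Richberg; see also [BK, K3]. Sup-convolutions are used for Hessian equations in [CX, CL]. Lemma 2 is a weak form of the comparison principle of [KN1]. Lemma 3 combines Błocki's localization [Bł] with an auxiliary equation as in [Da]. Lemma 4 is a Harnack-type argument as in [GKZ, Z]. The density is also truncated in [HZ].

## 2. Tools and notation

Let $B\subset\mathbb C^n$ be a ball.

**(T1) Comparison principle [BT].** If $u,v$ are bounded psh functions on $B$ and $\{u<v\}\Subset B$, then $\int_{\{u<v\}}(dd^cv)^n\le\int_{\{u<v\}}(dd^cu)^n$.

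**(T2) Kołodziej's $L^\infty$ estimate [K1, K2].** If $\ell>1$ and $0\le F\in L^\ell(B)$, there is a psh function $\rho$ on $B$ such that $(dd^c\rho)^n$ has Lebesgue density $F$ and $-C(B,\ell)\|F\|_\ell^{1/n}\le\rho\le0$.

**(T3) Kiselman's minimum principle [Ki].** If $G(z,\zeta)$ is psh on $B\times\{\operatorname{Re}\zeta<s\}$ and independent of $\operatorname{Im}\zeta$, then $\inf_\zeta G(\cdot,\zeta)$ is psh or identically $-\infty$.

Near any point and for any $\varepsilon>0$, there is a quadratic polynomial $Q$ with $\theta\le dd^cQ\le\theta+\varepsilon\omega$. Hence $u$ is $\theta$-psh if and only if $u+Q$ is psh for every local smooth $Q$ with $dd^cQ\ge\theta$. In particular, (T3) holds for $\theta$-psh functions, with $\theta$ pulled back to the product.

As usual, products of positive currents of the type "smooth form plus $dd^c$ of a locally bounded quasi-psh function" are defined by multilinear expansion. They are positive, by local convolution and Bedford–Taylor convergence. So inequalities between such currents can be multiplied.

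**The weight.** Rescale $\omega$ so that $\varepsilon_0=3$, and choose $\eta>0$ with $\eta\theta\le\omega$. Set
$$\psi=(1+\eta)\psi_0-C_0-1,\qquad g=\varphi-\psi\ \text{ on }\Omega .$$
Since $\theta_\psi=(1+\eta)\theta_{\psi_0}-\eta\theta$ and $\psi_0-C_0\le\varphi\le0$, we have
$$\theta_\psi\ge2\omega,\qquad 1+\eta|\psi_0|\le g\le|\psi|.\tag{2}$$
Thus $g\ge1$, and the sublevel sets of $g$ are relatively compact in $\Omega$.

**Charts.** Fix finitely many coordinate balls $U_j=\{|z_j|<3\}$, each relatively compact in a larger chart, such that the balls $\{|z_j|<1\}$ cover $X$. Put $B_j=\{|z_j|<2\}$. Fix constants as follows:

- $b\in(0,\frac16]$ with $b\,dd^c|z_j|^2\le\omega/2$ on each $U_j$;
- $K\ge2$ such that $d$ and the coordinate distance agree on each $U_j$ up to a factor $K$;
- $t_0\in(0,\frac13)$ such that the closed $d$-ball of radius $t_0$ about any point of $B_j$ lies in $U_j$.

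Within a chart, $B(x,r)$ is the coordinate ball. Define
$$M(x,t)=t+\sup_{d(x,y)\le t}\varphi(y)\quad(x\in X),\qquad m(x,t)=M(x,t)-\varphi(x)\quad(x\in\Omega).$$
We write $|E|=\int_E\omega^n$. Positive constants $C,c$ depend only on the data in Theorem 1 and on parameters fixed in terms of those data.

## 3. A global $\theta$-psh supremum over balls

**Lemma 1.** *Put $C_1=C_0+1$. There is $A_0>0$ such that for each $A\ge A_0$ there is $\kappa\in(0,1)$ with the following property. For every $0<\delta\le t_0$, some $u\in\mathrm{PSH}(X,\theta)$ satisfies*
$$m\big(x,\kappa\delta e^{-Ag(x)}\big)\le u(x)-\varphi(x)\le\min\big\{m\big(x,\delta e^{-Ag(x)}\big),\,C_1\big\}\qquad(x\in\Omega).$$

*Proof.* For $x\in B_j$, $z=z_j(x)$ and $0<t<t_0$, put
$$F_j(x,t)=\max_{|a|\le1}\varphi(z+ta)+C_*te^{|z|^2},\qquad G_j(x,t)=\psi(x)-b|z|^2+\frac1A\log\frac{\delta}{Kt},$$
$$u_j(x)=\inf_{0<t<t_0}\max\{F_j(x,t),G_j(x,t)\}\ \ge\varphi(x).$$

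*Each $u_j$ is $\theta$-psh.* For $|a|\le1$, the pullback of $\theta$ by $(z,\zeta)\mapsto z+e^\zeta a$, evaluated on a vector $(\xi,\xi')$, is
$$\theta|_{z+e^\zeta a}(\xi+\xi'e^\zeta a)\le\theta|_z(\xi)+C|e^\zeta|(|\xi|^2+|\xi'|^2).$$
The Levi form of $e^{\operatorname{Re}\zeta+|z|^2}$ is
$$e^{\operatorname{Re}\zeta+|z|^2}\big(|\xi|^2+|\xi'/2+\langle\xi,z\rangle|^2\big)\ge c|e^\zeta|(|\xi|^2+|\xi'|^2).$$
So for a fixed large $C_*\ge1$, all the functions $\varphi(z+e^\zeta a)+C_*e^{\operatorname{Re}\zeta+|z|^2}$ are $\theta$-psh in $(z,\zeta)$. Their supremum $F_j(x,|e^\zeta|)$ is upper semicontinuous, because $a$ ranges over a compact set. Hence it is $\theta$-psh. So is $G_j(x,|e^\zeta|)$, by (2). Now apply (T3) to their maximum.

*Patching.* After enlarging $K$ once and for all so that $K\ge C_*e^4$, we have
$$M(x,t/K)\le F_j(x,t)\le M(x,Kt).\tag{3}$$
Put $A_0=b^{-1}\log K$. If $x\in B_j$, $|z_j(x)|^2>3$ and $|z_k(x)|<1$, then
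$$F_j(x,t/K^2)\le F_k(x,t),\qquad G_j(x,t/K^2)\le G_k(x,t)-2b+\tfrac2A\log K\le G_k(x,t).$$
Hence $u_j(x)\le u_k(x)$. So in the definition
$$u(x)=\max\{u_j(x):x\in B_j\},$$
the index $j$ can be dropped near $\partial B_j$. Therefore $u$ is $\theta$-psh on $X$.

*Upper bounds.* Taking $t=\delta/K$ gives $u\le1$, so $u\le V_\theta+1\le\varphi+C_1$. For $x\in\Omega$ and $t=\delta e^{-Ag(x)}/K$, we have $G_j(x,t)\le\varphi(x)\le F_j(x,t)$. By (3), $u(x)\le M(x,\delta e^{-Ag(x)})$.

*Lower bound.* Choose $j$ with $|z_j(x)|<1$ and put $t_*=\delta e^{-A(g(x)+C_1+1)}/K$. For $t\le t_*$,
$$G_j(x,t)\ge\varphi(x)+C_1+1-b\ge u_j(x)+\tfrac12 .$$
These $t$ do not affect the infimum. Since $F_j$ increases with $t$, we get $u(x)\ge F_j(x,t_*)\ge M(x,t_*/K)$. Take $\kappa=K^{-2}e^{-A(C_1+1)}$. ∎

## 4. Comparison with $\varphi$

The equation enters only through the next lemma. Put $\Lambda=3\cdot4^n$.

**Lemma 2.** *Let $B\subset U_j$ be a coordinate ball. Let $\Phi$ be quasi-psh on $B$ and locally bounded on $B\cap\Omega$, with $\theta_\Phi\ge\varepsilon\omega$ for some $\varepsilon>0$. Suppose that $D=\{x\in B\cap\Omega:\Phi-\varphi>s\}$ is relatively compact in $B\cap\Omega$, and that $\theta_\Phi^n\ge\Lambda f\omega^n$ on $D$. Then $D$ is empty.*

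*Proof.* Otherwise let $S=\sup_D(\Phi-\varphi)$, and let $z_*\in B\cap\Omega$ be a limit point of a maximizing sequence. On a small ball $B'=B(z_*,r)\Subset B\cap\Omega$, choose a quadratic polynomial $Q$ such that $\gamma=dd^cQ-\theta$ satisfies $0\le n\gamma\le\varepsilon\omega/\Lambda$. Choose $s'$ with $\max\{s,S-b\varepsilon r^2\}<s'<S$, and put
$$\Phi'=\Phi-b\varepsilon|z-z_*|^2-s',\qquad v_0=\varphi+Q,\qquad v_1=\tfrac12(\varphi+\Phi')+Q .$$
Since $\theta_{\Phi'}\ge\theta_\Phi/2$, both $v_0$ and $v_1$ are bounded and psh on $B'$. The set $D'=\{v_0<v_1\}=\{\varphi<\Phi'\}\cap B'$ is nonempty, contained in $D$, and relatively compact in $B'$.

Let $T=dd^cv_0=\theta_\varphi+\gamma$. Then
$$T^n\le\theta_\varphi^n+n\gamma\wedge T^{n-1}\le f\omega^n+\Lambda^{-1}\varepsilon\omega\wedge T^{n-1}.$$
On the other hand $dd^cv_1\ge(\theta_\Phi+T)/4$, and $(\theta_\Phi+T)^n$ dominates each of the three terms in parentheses below. Hence
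$$(dd^cv_1)^n\ge\Lambda^{-1}\big(\theta_\Phi^n+\varepsilon\omega\wedge T^{n-1}+\varepsilon^n\omega^n\big).$$
So $(dd^cv_1)^n\ge(dd^cv_0)^n+\Lambda^{-1}\varepsilon^n\omega^n$ on $D'$, and (T1) gives $|D'|=0$. Thus $v_1\le v_0$ almost everywhere. Both functions are psh, so this holds everywhere, contradicting $D'\ne\emptyset$. ∎

**Lemma 3.** *For each $k>nq$ there is $c_k>0$ with the following property. Let $u\in\mathrm{PSH}(X,\theta)$ satisfy $0\le u-\varphi\le C_1$ on $\Omega$. Let $0<\varepsilon\le1$ and $E=\{x\in\Omega:u-\varphi>\varepsilon g\}$. If $|E|\le c_k\varepsilon^k$, then $u-\varphi\le2\varepsilon g$ on $\Omega$.*

*Proof.* Put $v=(u+\varepsilon\psi)/(1+\varepsilon)$. By (2),
$$\theta_v\ge\varepsilon\omega,\qquad v-\varphi=\frac{u-\varphi-\varepsilon g}{1+\varepsilon},\qquad E=\{v>\varphi\}\subset\{g<C_1/\varepsilon\}\Subset\Omega.\tag{4}$$
If the conclusion fails, then $S=\sup_\Omega(v-\varphi)>\varepsilon/2$. Choose $x_0$ with $(v-\varphi)(x_0)>S-b\varepsilon$, and choose $j$ with $|z_j(x_0)|<1$.

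Define $\ell>1$ by $1/\ell=1/p+n/k$. By (T2) and Hölder's inequality, there is a psh function $\rho$ on $B_j$ with
$$(dd^c\rho)^n=\Lambda\mathbf 1_Ef\omega^n,\qquad 0\ge\rho\ge-C|E|^{1/k}\ge-b\varepsilon,$$
provided $c_k$ is small. Put $\Phi=v-b\varepsilon|z_j|^2+\rho$, so that $\theta_\Phi\ge\varepsilon\omega/2+dd^c\rho$.

The set $D=\{x\in B_j\cap\Omega:\Phi-\varphi>S-3b\varepsilon\}$ contains $x_0$. On $D$ we have $|z_j|^2<3$ and $v-\varphi>S-3b\varepsilon>0$. Thus $D\subset E$ and $D\Subset B_j\cap\Omega$, and $\theta_\Phi^n\ge\Lambda f\omega^n$ on $D$. This contradicts Lemma 2. ∎

## 5. Proof of Theorem 1

Fix $C_2$ such that each $P_j=\varphi+C_2|z_j|^2$ is psh on $U_j$. For $x\in B_j\cap\Omega$ and $0<R\le t_0$, let
$$h_{j,R}(x)=\big(\text{mean of $P_j$ over }B(x,R)\big)-P_j(x).$$
This is nonnegative and nondecreasing in $R$.

**Lemma 4.** *We have $\int_{\{|z_j|<1\}}h_{j,R}\,\omega^n\le CR^2$. Moreover, there is $C_3$ such that*
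$$m(x,\tau t)\le C_3\tau\,m(x,t)+h_{j,R}(x)\tag{5}$$
*for all $x\in B_j\cap\Omega$, $0<\tau\le1$ and $0<t\le R\le t_0$.*

*Proof.* Take a cutoff $0\le\chi\in C_c^\infty(B_j)$ equal to $1$ on $\{|z_j|\le1\}$, and let $\chi_R$ be its mean over balls of radius $R$. With respect to Lebesgue measure,
$$\int\chi\,h_{j,R}=\int(\chi_R-\chi)P_j\le CR^2,$$
by Taylor's formula and $\psi\le\varphi\le0$.

For (5), take $C_3\ge3K^2$, so that we may assume $\tau\le1/(3K^2)$. Put $s=K\tau t$ and $r=t/(3K)$; then $s\le r$. If $d(x,y)\le\tau t$, then
$$B(x,r)\subset B(y,r+s)\subset B(x,3r).$$
The part of $B(y,r+s)$ outside $B(x,r)$ has relative volume at most $2ns/r=6nK^2\tau$. On that part, $P_j-P_j(x)\le Cm(x,t)$. The mean value inequality on $B(y,r+s)$ therefore gives
$$P_j(y)-P_j(x)\le h_{j,r}(x)+C\tau\,m(x,t).$$
Replacing $P_j$ by $\varphi$ and adding $\tau t$ costs at most $C\tau t\le C\tau\,m(x,t)$. Since $r\le R$, this proves (5). ∎

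*Proof of Theorem 1.* Take $A=A_0$ and set
$$H(\delta)=\sup_{x\in\Omega}\frac{m(x,\delta e^{-Ag(x)})}{g(x)}.$$
This function is nondecreasing. By Lemma 1, $H(\delta)\le C_1$ for $\delta\le\kappa t_0$.

Choose $k$ with $nq<k<2/\alpha-1$. Since $\alpha<1$, we can fix $\tau\in(0,1)$ so small that, with $\lambda=\kappa\tau$,
$$4C_3\tau\le\lambda^\alpha,\qquad 2C_1C_3\tau\le1.\tag{6}$$
For small $\delta$ put
$$\varepsilon=C_3\tau H(\delta)+\delta^\alpha\le1,\tag{7}$$
and let $u$ be given by Lemma 1 at scale $\tau\delta$. By (5),
$$u-\varphi\le C_3\tau H(\delta)\,g+h_{j,\delta}\quad\text{on }B_j\cap\Omega .$$
So $E=\{u-\varphi>\varepsilon g\}$ is covered by the sets $\{|z_j|<1,\ h_{j,\delta}>\delta^\alpha\}$. By Lemma 4 and Chebyshev's inequality, for small $\delta$,
$$|E|\le C\delta^{2-\alpha}\le c_k\delta^{\alpha k}\le c_k\varepsilon^k .$$
Lemma 3 gives $u-\varphi\le2\varepsilon g$. The lower bound in Lemma 1 then yields, for some uniform $\delta_1>0$,
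$$H(\lambda\delta)\le2\varepsilon\le\tfrac12\lambda^\alpha H(\delta)+2\delta^\alpha\qquad(0<\delta\le\delta_1).\tag{8}$$

The numbers $a_i=H(\lambda^i\delta_1)/(\lambda^i\delta_1)^\alpha$ satisfy $a_{i+1}\le a_i/2+2\lambda^{-\alpha}$, so they are bounded. By monotonicity, $H(\delta)\le C\delta^\alpha$ for $\delta\le\delta_1$.

Given $x\ne y$ in $\Omega$, put $\delta=d(x,y)e^{Ag(x)}$. If $\delta\le\delta_1$, then $\varphi(y)-\varphi(x)\le Cg(x)\delta^\alpha$. Otherwise $\varphi(y)-\varphi(x)\le|\psi(x)|\le C|\psi(x)|\delta^\alpha$. Since $g\le|\psi|\le C(1+|\psi_0|)$, estimate (1) follows in both cases. ∎

## 6. Complement: the optimal threshold

To prove Theorem 2 we replace the Chebyshev step. Where $h_{j,R}$ is large, a suitable average of $\varphi$ has large Laplacian. Mixing a little of this average into the barrier leaves only the very large values of $f$ to be absorbed by $\rho$. We first need balls on which $g$ is almost constant.

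**Lemma 5.** *There are $A_1,C_4>0$ with the following property. If $x\in\Omega$ and $|z_j(x)|<1$, then $B(x,e^{-A_1g(x)})\subset B_j\cap\Omega$, and $|g-g(x)|\le C_4$ on this ball.*

*Proof.* Cover $X$ by finitely many open sets on which $\psi_0=c\log F+O(1)$, with $F=\sum|f_i|^2$ Lipschitz. By (2), $F(x)\ge e^{-Cg(x)}$. Since $g\ge1$, for large $A_1$ the ball lies in one of these sets and $F(x)/2\le F\le2F(x)$ on it. So it lies in $\Omega$, and $|\psi-\psi(x)|\le C$ on it.

Lemma 1 with $A=A_0$ gives $\varphi(y)\le\varphi(x)+C_1$ whenever $d(x,y)\le\kappa t_0e^{-A_0g(x)}$. For large $A_1$ this applies to every $y$ in the ball, so $g(y)\le g(x)+C$. After enlarging $A_1$, it then also applies with $x$ and $y$ exchanged. ∎

*Proof of Theorem 2.* Since $\alpha<2/(nq)$, we can choose $\beta$ and then $A\ge A_0$ with
$$\frac{\alpha}{2-n\alpha}<\beta<\frac{p-1}n,\qquad\beta(2A-2A_1-1)\ge2A_1.\tag{9}$$
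Define $\kappa$ and $H$ using this $A$, and put $L=e^{AC_4}$. Since $\alpha<1$, we can fix $\tau$ so that (6) holds with $\lambda=\kappa\tau/(KL^2)$.

For small $\delta$, define $\varepsilon$ by (7), put $\delta'=\delta/(KL^2)$, and let $u$ be given by Lemma 1 at scale $\tau\delta'$. It suffices to show that $u-\varphi\le2\varepsilon g$. Indeed, (8) and (1) then follow as before.

Suppose this inequality fails. Define $v$, $E$ and $S>\varepsilon/2$ as in the proof of Lemma 3. By (4), $g$ is bounded on $E$. So we can choose $x_0\in E$ with
$$(v-\varphi)(x_0)>S-\nu,\qquad\text{where }\ g_0=g(x_0),\quad r=e^{-A_1g_0},\quad\nu=b\varepsilon r^2/4 .$$
Work in a chart with $|z_j(x_0)|<1$ and drop the index $j$. Put $B=B(x_0,r)$ and $R=L\delta'e^{-Ag_0}$. All constants and smallness conditions on $\delta$ below are independent of $x_0$.

By Lemma 5, we have $\delta'e^{-Ag}\le R$ and $KR\le\delta e^{-Ag}$ on $B$. The first inequality and (5) give
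$$h_R>\delta^\alpha\quad\text{on }E\cap B.\tag{10}$$
The second gives, for a constant $C_5\ge1$,
$$h_R\le Cm(\cdot,KR)\le CH(\delta)g\le C_5\varepsilon g_0\quad\text{on }B.\tag{11}$$

*An average with large Laplacian.* Let $P^{\rm ball}_s$ and $P^{\rm sph}_s$ denote the means of $P$ over balls and spheres of radius $s$. The function
$$W=\frac2{R^2}\int_0^Rs\,P^{\rm ball}_s\,ds$$
is psh, and $0\le W-P\le h_R$. Integrating the identity $\partial_sP^{\rm sph}_s=\frac s{2n}\Delta P_s^{\rm ball}$ gives, as distributions,
$$\Delta W=4nR^{-2}\big(P^{\rm sph}_R-P\big)\ge4nR^{-2}h_R .$$

Up to an additive constant, $w=W-C_2|z|^2$ is an average of translates of $\varphi$ by vectors of length at most $R$. Hence $\Theta:=\theta_w+CR\omega\ge0$. By (10) and $R\le\delta$, for small $\delta$ we have
$$\Theta\wedge\omega^{n-1}\ge(c\,\Delta W-C)\,\omega^n\ge c'\delta^\alpha R^{-2}\omega^n\quad\text{on }E\cap B .$$

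Put $\sigma=br^2/(4C_5g_0)\le\frac1{24}$. By (11), $0\le\sigma(w-\varphi)\le\nu$ on $B$. Using $\varepsilon\ge\delta^\alpha$, $\sigma\ge ce^{-(2A_1+1)g_0}$ and $R\le\delta e^{-Ag_0}$, we get
$$(\varepsilon/4)^{n-1}\sigma\,\Theta\wedge\omega^{n-1}\ge\Lambda N\omega^n\ \text{ on }E\cap B,\qquad N:=c\,\delta^{n\alpha-2}e^{(2A-2A_1-1)g_0}.\tag{12}$$

*The barrier.* Let $\ell=p/(1+n\beta)>1$. Then $\int_{\{f>N\}}f^\ell\omega^n\le CN^{\ell-p}$. By (T2) and (9), for small $\delta$ there is a psh function $\rho$ on $\{|z|<2\}$ with
$$(dd^c\rho)^n=\Lambda\mathbf 1_{\{f>N\}}f\omega^n,\qquad0\ge\rho\ge-CN^{-\beta}\ge-C\delta^{\beta(2-n\alpha)}r^2\ge-\nu .$$
On $B$ put
$$\Phi=(1-\sigma)v+\sigma w-b\varepsilon|z-z(x_0)|^2+\rho .$$
Since $R/\varepsilon\le\delta^{1-\alpha}$, for small $\delta$ we have $\theta_\Phi\ge\varepsilon\omega/4+\sigma\Theta+dd^c\rho$. Expanding the $n$-th power and using (12),
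$$\theta_\Phi^n\ge\Lambda\big(N+\mathbf 1_{\{f>N\}}f\big)\omega^n\ge\Lambda f\omega^n\quad\text{on }E\cap B .$$

The set $D=\{x\in B:\Phi-\varphi>(1-\sigma)S-2\nu\}$ contains $x_0$. On $D$,
$$(1-\sigma)\big(S-(v-\varphi)\big)+b\varepsilon|z-z(x_0)|^2<3\nu .$$
Both terms on the left are nonnegative. So on $D$ we have $|z-z(x_0)|^2<3r^2/4$ and $v-\varphi>S-4\nu>0$. Thus $D\Subset B$ and $D\subset E$, contradicting Lemma 2. ∎

## References

- [BT] E. Bedford, B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982), 1–40.
- [Bł] Z. Błocki, *On the uniform estimate in the Calabi–Yau theorem, II*, Sci. China Math. 54 (2011), 1375–1377.
- [BK] Z. Błocki, S. Kołodziej, *On regularization of plurisubharmonic functions on manifolds*, Proc. Amer. Math. Soc. 135 (2007), 2089–2093.
- [BGL] S. Boucksom, V. Guedj, C. H. Lu, *Volumes of Bott–Chern classes*, Peking Math. J. (2025).
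- [CX] J. Cheng, Y. Xu, *Regularization of m-subharmonic functions and Hölder continuity*, Math. Res. Lett. 31 (2024), 951–984.
- [CL] J. Chu, Y. Liu, *Alternative proof of the gradient estimate for complex Hessian equations*, arXiv:2609.33091.
- [Da] Q.-T. Dang, *Regularity of solutions to Monge–Ampère equations on compact Hermitian manifolds*, arXiv:2603.25520.
- [De] J.-P. Demailly, *Regularization of closed positive currents of type (1,1) by the flow of a Chern connection*, Aspects Math. E26, Vieweg, 1994, 105–126.
- [DDG+] J.-P. Demailly, S. Dinew, V. Guedj, Pham Hoang Hiep, S. Kołodziej, A. Zeriahi, *Hölder continuous solutions to Monge–Ampère equations*, J. Eur. Math. Soc. 16 (2014), 619–647.
- [GKZ] V. Guedj, S. Kołodziej, A. Zeriahi, *Hölder continuous solutions to Monge–Ampère equations*, Bull. Lond. Math. Soc. 40 (2008), 1070–1080.
- [HZ] Y. Hu, B. Zhou, *Hölder estimates for complex Monge–Ampère equations with $L^p$ densities on Kähler manifolds*, arXiv:2612.17031.
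- [Ki] C. O. Kiselman, *The partial Legendre transformation for plurisubharmonic functions*, Invent. Math. 49 (1978), 137–148.
- [K1] S. Kołodziej, *Some sufficient conditions for solvability of the Dirichlet problem for the complex Monge–Ampère operator*, Ann. Polon. Math. 65 (1996), 11–21.
- [K2] S. Kołodziej, *The complex Monge–Ampère equation*, Acta Math. 180 (1998), 69–117.
- [K3] S. Kołodziej, *Hölder continuity of solutions to the complex Monge–Ampère equation with the right-hand side in $L^p$: the case of compact Kähler manifolds*, Math. Ann. 342 (2008), 379–386.
- [KN1] S. Kołodziej, N. C. Nguyen, *Weak solutions to the complex Monge–Ampère equation on Hermitian manifolds*, Contemp. Math. 644 (2015), 141–158.
- [KN2] S. Kołodziej, N. C. Nguyen, *Hölder continuous solutions of the Monge–Ampère equation on compact Hermitian manifolds*, Ann. Inst. Fourier 68 (2018), 2951–2964.
- [KN3] S. Kołodziej, N. C. Nguyen, *Stability and regularity of solutions of the Monge–Ampère equation on Hermitian manifolds*, Adv. Math. 346 (2019), 264–304.
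- [LPT] C. H. Lu, T.-T. Phung, T.-D. Tô, *Stability and Hölder regularity of solutions to complex Monge–Ampère equations on compact Hermitian manifolds*, Ann. Inst. Fourier 71 (2021), 2019–2045.
- [Z] A. Zeriahi, *Remarks on the modulus of continuity of subharmonic functions*, arXiv:2007.08399.
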